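# A short proof that planar graphs have interval number at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every planar graph is the intersection graph of sets that are each a union of at most three intervals. No point of the line is covered more than three times, and the vertices on the outer face need only two intervals. The proof is a single induction on near-triangulations. It uses no Hamiltonian paths and no decomposition into forests.

## 1. Introduction

The *interval number* $i(G)$ of a graph $G$, introduced by Trotter and Harary [5], is the least $k$ such that $G$ is the intersection graph of sets that are each a union of at most $k$ real intervals. The *depth* of such a representation is the largest number of these sets that share a point.

**Previous work.** Scheinerman and West [3] stated in 1983 that every planar graph has a representation with three intervals per vertex and depth at most three. They also showed that neither number can be lowered. Guégan, Knauer, Rollin and Ueckerdt [1] found a flaw in the proof of the upper bound and gave a different proof. To my knowledge, theirs is the only complete proof in the literature.

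The proof in [1] rests on a theorem of Knauer and Ueckerdt [2, Lemma 3.1], which decomposes a 4-connected triangulation into a path through all inner vertices and two forests. That theorem refines Whitney's theorem on Hamiltonian triangulations [6]. Its proof is an induction with eight invariants and seven cases [2, Section 2].

**What is new.** We replace both the decomposition theorem and the construction built on it by one induction with three short cases. Only elementary facts about plane graphs are used. We prove the following.

**Theorem.** *Every plane graph has a representation of depth at most three in which every vertex has at most three intervals and every vertex on the outer face has at most two. In particular, $i(G)\le 3$ for every planar graph $G$.*

This contains the main theorem of [1], including its depth bound. The bound for outer vertices was part of the induction hypothesis proposed in [3], and is not claimed in [1].

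**Idea and credit.** We delete an outer vertex $z$, represent the rest, and put $z$ back. Each inner neighbour of $z$ spends its third interval on meeting $z$. The difficulty is that $z$ must meet its two outer neighbours and also keep a private part of the line, using only two intervals. This is possible if one of those neighbours has an uncovered endpoint to spare.

The new observation is that *the induction can be asked in advance to supply such an endpoint at any one vertex that is on no chord*. Once chords and non-empty triangles have been dealt with, the outer neighbours of $z$ are on no chord after $z$ is deleted. So the request can be passed from $z$ to a neighbour.

The other ingredients are known. Displayed vertices and edges, broken ends and their assignment to outer edges, and the interval placements of Section 2 come from Scheinerman and West [3]; see also the account in [1, Section 4]. Filling a triangle from one of its displayed edges comes from [1]. The scheme of splitting along a chord or else deleting an outer vertex is that of Thomassen's proof of 5-choosability [4].

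## 2. Two moves

All graphs are finite and simple. A *representation* of a graph is a finite family of closed intervals with all endpoints distinct, each interval belonging to one vertex. Two distinct vertices are adjacent exactly when an interval of one meets an interval of the other. The endpoints cut the line into open *cells*.

- A vertex $v$ is *displayed* if some cell lies in an interval of $v$ and in no other interval.
- An edge $vw$ is *displayed* if some cell lies in an interval of $v$, in an interval of $w$, and in no other interval.
- A *broken end* of $v$ is an endpoint of an interval of $v$ that lies in no other interval.

A representation is **good** if it has depth at most three, every vertex is displayed, and every triangle has a displayed edge.

Let $a,b$ be distinct vertices, adjacent or not. A **port** for $ab$ is a broken end of $a$, a broken end of $b$, or the edge $ab$ itself if it exists and is displayed.

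We enlarge good representations by two moves.

**Join $v$ to $w$.** Here $v$ and $w$ are distinct non-adjacent vertices. Give $v$ a new interval inside a cell that displays $w$. This adds exactly the edge $vw$, and displays it.

**Add $z$ at a port $p$ for $ab$.** This adds a new vertex $z$, with two intervals, adjacent exactly to $a$ and $b$.

1. If $p$ is the displayed edge $ab$, give $z$ one interval inside a cell that displays $ab$, and one to the right of all other intervals. Then $z$ is displayed and has two broken ends.
2. If $p$ is a broken end, say of $a$, give $z$ an interval whose endpoints lie in the two cells on either side of $p$, and then join $z$ to $b$. Then $z$, $za$ and $zb$ are displayed, and $z$ has one broken end. We say that $p$ is *used up*.

```
(1)  a  --------                  (2)  a  -------
     b     --------                    b               -------
     z      ---       -----            z       -----     ---
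```

**Lemma 1.** *Both moves preserve goodness. Every port remains a port, except for a broken end that is used up. Adding $z$ creates distinct ports for $za$ and $zb$, and for either prescribed one of these two edges the port can be taken to be a broken end of $z$.*

*Proof.* No added interval contains a whole existing cell, so displayed vertices and edges stay displayed. The only existing endpoint that an added interval covers is $p$ in (2). Every point of an added interval previously lay in at most two intervals, so the depth stays at most three. A new triangle contains a new edge. All new edges are displayed except in (1), where the only new triangle is $zab$ and $ab$ is displayed.

For the last assertion, in (1) take the two broken ends of $z$. In (2), take the broken end of $z$ for the prescribed edge, and let the other edge be its own port. ∎

## 3. The induction

A *near-triangulation* is a 2-connected plane graph whose inner faces are all triangles. A *chord* is an edge that joins two vertices of the outer cycle but is not an edge of that cycle. A triangle is *non-empty* if some vertex lies in its interior. We use the following standard fact.

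**Deleting a vertex.** Let $H$ be a near-triangulation with at least four vertices and no chord, and let $z$ be a vertex of its outer cycle $C$. List the neighbours of $z$ in order around $z$ as $a,w_1,\dots,w_k,b$, where $za$ and $zb$ are edges of $C$. Then:

> (∗) We have $k\ge1$, all $w_i$ are inner vertices of $H$, and $H-z$ is a near-triangulation whose outer cycle arises from $C$ by replacing the path $azb$ with $aw_1\dots w_kb$.

Indeed, consecutive neighbours in the list are adjacent because inner faces are triangles, and no $w_i$ lies on $C$ because there is no chord. If $k=0$, then $azb$ bounds an inner face and $ab$ is an edge of $C$, so $H$ has only three vertices.

Given an edge $xy$ of the outer cycle $C$ of a near-triangulation, a **mark** is a pair $(z,e)$, where $z\in V(C)\setminus\{x,y\}$ is on no chord and $e$ is an edge of $C$ at $z$.

When a representation of a graph $K$ is extended, we call a port *old* if it is an edge of $K$ or an endpoint of one of the given intervals, and *new* otherwise.

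**Lemma 2.** *Let $H$ be a near-triangulation with outer cycle $C$, and let $xy$ be an edge of $C$. Let $K$ be a graph that has exactly the vertices $x,y$ and the edge $xy$ in common with $H$. Suppose we are given a good representation of $K$ and a port $p$ for $xy$. Then some sequence of moves extends it to a good representation of $K\cup H$ such that:*

- **(a)** *the moves give no interval to any vertex of $K$, two to each vertex of $C$ other than $x,y$, and three to each inner vertex of $H$;*
- **(b)** *no old port other than $p$ is used up;*
- **(c)** *each edge of $C$ other than $xy$ can be assigned a new port for that edge, with distinct edges receiving distinct ports.*

*Moreover, if one mark $(z,e)$ is specified in advance, we can ensure that the port assigned to $e$ is a broken end of $z$.*

*Proof.* We use induction on $|V(H)|$. Goodness is automatic by Lemma 1. If $H$ is a triangle $xyz$, add $z$ at $p$; Lemma 1 supplies the required ports. Now let $|V(H)|\ge4$.

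**Case 1: $H$ has a chord $uv$.** The chord splits $H$ into two smaller near-triangulations $H_1$ and $H_2$ that share only $u$, $v$ and $uv$. Name them so that $xy$ lies in $H_1$. Apply induction to $H_1$, with the edge $xy$ and the port $p$. This represents $K\cup H_1$ and assigns a new port $q$ to $uv$. Extend that representation by applying induction to $H_2$, with the edge $uv$ and the port $q$.

If a mark $(z,e)$ is specified, then $z\notin\{u,v\}$. So $(z,e)$ is a mark of exactly one of $H_1,H_2$, and we specify it there.

The second application gives no interval to a vertex of $K\cup H_1$, and uses up no previously existing port except possibly $q$. Hence (a) and (b) hold. The two assignments together, with $uv$ omitted, satisfy (c) and respect the mark.

**Case 2: $H$ has a non-empty triangle $abc$** (possibly $C$ itself). Let $H_1$ be obtained by deleting the vertices inside $abc$. It has the same outer cycle and the same chords as $H$. Apply induction to $H_1$ with the same edge $xy$, port $p$ and mark, if any. The resulting representation is good, so $abc$ has a displayed edge, say $ab$.

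Let $H_2$ be the subgraph induced by $a$, $b$ and the vertices inside $abc$. Apply (∗) to the vertex $c$ in the part of $H$ on and inside $abc$. It shows that $H_2$ is a near-triangulation whose outer vertices are exactly the neighbours of $c$ in $H_2$. Extend the representation by applying induction to $H_2$, with the edge $ab$ serving as its own port. Then join each outer vertex of $H_2$ other than $a,b$ to $c$.

We have now represented $K\cup H$, and each vertex inside $abc$ has three intervals. After the first application, no other vertex received an interval, and no port of the representation of $K\cup H_1$ was used up. So (a) and (b) hold, and the assignment obtained for $H_1$ works for $H$.

**Case 3: $H$ has no chord and no non-empty triangle.** Then $C$ has length at least four. Let $(z,e)$ be the specified mark, or any mark if none is specified. Since $xy$ is an edge of $C$ and $C$ is not a triangle, $z$ has a neighbour $a$ on $C$ with $a\notin\{x,y\}$. List the neighbours of $z$ as $a,w_1,\dots,w_k,b$, as in (∗), and let $C'$ be the outer cycle of $H-z$.

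*The vertex $a$ is on no chord of $H-z$.* Indeed, a chord from $a$ to a vertex of $C$ would also be a chord of $H$. A chord $aw_i$ would have $i\ge2$, and then the triangle $zaw_i$ would contain $w_1$ in its interior.

So $(a,aw_1)$ is a mark of $H-z$. Apply induction to $H-z$ with the edge $xy$, the port $p$ and this mark. The port $q$ assigned to $aw_1$ is a broken end of $a$, and is therefore also a port for $ab$. Add $z$ at $q$, making it adjacent to $a$ and $b$. Then join each $w_i$ to $z$. This represents $K\cup H$.

The vertex $z$ has two intervals. Each $w_i$ had two, being an outer vertex of $H-z$, and now has three. This gives (a). Since $q$ is new, (b) holds.

The edges of $C$ other than $xy,za,zb$ are edges of $C'$ different from $aw_1$. Their ports therefore differ from $q$, and they keep them. By Lemma 1, adding $z$ creates distinct ports for $za$ and $zb$, and the one for $e$ can be taken to be a broken end of $z$. This gives (c) and respects the mark. ∎

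## 4. Proof of the theorem

Let $G$ be a plane graph, which we may assume has at least two vertices. Place a new vertex $r$ in the outer face, adjacent to all vertices on that face, and call the result $G^+$.

The graph $G^+$ is an induced subgraph of a triangulation $T$ with at least four vertices. To obtain $T$, add edges to $G^+$ until it is a triangulation, and subdivide each added edge once. Every face is now bounded by a cycle. Put a new vertex in each face, adjacent to all vertices of that cycle.

Draw $T$ with $r$ on its outer triangle. By (∗), $H=T-r$ is a near-triangulation whose outer vertices are the neighbours of $r$. Thus $G$ is an induced subgraph of $H$, and every outer vertex of $G$ is an outer vertex of $H$.

Choose an edge $xy$ of the outer cycle of $H$, and let $K$ consist of this edge alone. Give $x$ the interval $[0,2]$ and $y$ the interval $[1,3]$. This representation of $K$ is good, and the displayed edge $xy$ is a port. Lemma 2 yields a representation of $H$ of depth at most three, with at most two intervals for each outer vertex and three for each inner vertex. Deleting the intervals of the vertices not in $G$ proves the theorem. ∎

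**Remark.** The flaw in [3] concerns covered endpoints that are reserved for chords and later reused by splitting an interval in two [1, Section 4]. It has no counterpart here: Lemma 2 assigns ports only to edges of the outer cycle, and an interval is never changed once it has been placed.
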